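\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{{\bf R}}
\newcommand{\tphi}{\widetilde{\phi}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{An elementary construction of multivalued harmonic functions branched along an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Harmonic functions and forms which change sign around a codimension $2$ submanifold $\Gamma$ occur in gauge theory \cite{kn:T} and in the deformation of special Lagrangian submanifolds \cite{kn:He}. Such a multivalued function typically behaves like the square root of the distance to $\Gamma$, whereas the applications call for a bounded gradient. This extra requirement ties the position of $\Gamma$ to the function, and explicit examples are scarce.

The basic examples on $\bR^{3}$ branch along an ellipse and grow quadratically. Donaldson \cite{kn:D} obtained them from a twistor contour integral, using residues at the roots of a quartic to verify the branching, and separate estimates near $\Gamma$ and at infinity. Yan \cite{kn:Y} obtained them in every dimension by separating variables in modified ellipsoidal coordinates, and also as limits of Lawlor necks (see also \cite[Appendix B]{kn:Y2}). Earlier, Eberle and Yu \cite{kn:EY} had used a compactness argument to produce solutions of the thin obstacle problem which satisfy the same boundary conditions. More recently Li, Mashayekhi and Zhang \cite{kn:LMZ} have proved a uniqueness theorem for these examples, and Zhou \cite{kn:Z} has treated other conics.

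This note gives a short, self-contained proof of Donaldson's theorem. We write the solution as a quadratic polynomial minus the Newtonian potential of a density on the elliptical disc. The one integral to be evaluated is the area of a half-disc, and the rest follows from the reflection principle and the maximum principle.

The density is not new. It is the pressure between two elastic bodies in contact, and Hertz \cite{kn:Hz} showed that its potential is quadratic on the disc. Evaluating this potential in polar coordinates about the point of observation is also a standard device in contact mechanics; see \cite{kn:B} and \cite[Appendix A]{kn:BC}. Our contribution is to observe that this calculation, which we give in full, yields the whole theorem, including the gradient bound and Donaldson's formulae for the coefficients.

We keep the notation of \cite{kn:D}. In $\bR^{3}$, with coordinates $(X,Y,Z)$, the ellipse
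$$\Gamma=\{(X,Y,0): X^{2}/a^{2}+Y^{2}/b^{2}=1\}$$
divides the plane $Z=0$ into a bounded open region $W_{0}$ and an unbounded one $W_{\infty}$. Cutting space along $W_{\infty}$ turns a multivalued function into an ordinary function $\phi$ on $\bR^{3}\setminus\overline{W_{\infty}}$. The limits of $\phi$ and of $\phi_{Z}=\partial\phi/\partial Z$ on the two sides of the cut must exist and obey the matching conditions
\begin{equation}\label{eq:match}
\phi^{+}+\phi^{-}=0,\qquad \phi_{Z}^{+}+\phi_{Z}^{-}=0\qquad\mbox{on } W_{\infty}.
\end{equation}
Cutting along $W_{0}$ instead gives the function $\tphi={\rm sign}(Z)\,\phi$, extended by continuity across $W_{\infty}$. We write $R$ for the distance to the origin.

\begin{thm}[Donaldson]
Let $-1<\epsilon<1$, $a=\sqrt{1+\epsilon}$, $b=\sqrt{1-\epsilon}$ and $Q(\theta)=1+\epsilon\cos 2\theta$. Put
$$\lambda=\frac14\int_{0}^{2\pi}\frac{\cos^{2}\theta}{Q^{3/2}}\,d\theta,\qquad
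\mu=\frac14\int_{0}^{2\pi}\frac{\sin^{2}\theta}{Q^{3/2}}\,d\theta,\qquad
\nu=\frac14\int_{0}^{2\pi}\frac{d\theta}{Q^{3/2}}.$$
Then $\bR^{3}\setminus\overline{W_{\infty}}$ carries a harmonic function $\phi$ which obeys (\ref{eq:match}) and has the following properties:
\begin{enumerate}
\item its gradient is bounded in a neighbourhood of $\Gamma$;
\item as $R\rightarrow\infty$,
$$\tphi=-\lambda X^{2}-\mu Y^{2}+\nu Z^{2}+c+O(R^{-1}),\qquad c=\frac14\int_{0}^{2\pi}\frac{d\theta}{Q^{1/2}}.$$
\end{enumerate}
\end{thm}

{\bf Remark.} \ The statement in \cite{kn:D} has $O(R)$ in place of $c+O(R^{-1})$. An expansion of the sharper form appears in \cite{kn:Y}. The proof is complete at the end of Section 3 and uses nothing from Section 4.

\section{Background}

Write points of $\bR^{3}$ as $(x,Z)$ with $x=(X,Y)$. A continuous, compactly supported function $\rho$ on $\bR^{2}$ has the potential
\begin{equation}\label{eq:V}
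V(x,Z)=\int_{\bR^{2}}\frac{\rho(y)\,dy}{\sqrt{|x-y|^{2}+Z^{2}}}
=\int_{\bR^{2}}\frac{\rho(x+y)\,dy}{\sqrt{|y|^{2}+Z^{2}}}.
\end{equation}
The first expression shows that $V$ is even in $Z$, harmonic outside ${\rm supp}\,\rho\times\{0\}$, and $O(R^{-1})$ at infinity. The second shows that $V$ is continuous on all of $\bR^{3}$, by dominated convergence, since $|y|^{-1}$ is locally integrable in the plane. For $Z\neq0$ we can differentiate under the integral to get
\begin{equation}\label{eq:VZ}
|V_{Z}|\leq \max|\rho|\int_{\bR^{2}}\frac{|Z|\,dy}{(|y|^{2}+Z^{2})^{3/2}}=2\pi\max|\rho|.
\end{equation}

We use two textbook facts \cite{kn:ABR}. The {\it reflection principle} says that a continuous function, odd in $Z$, on an open set symmetric about the plane $Z=0$, is harmonic if it is harmonic off that plane. The {\it maximum principle} says that if a function is continuous on a closed half-space, harmonic inside, and tends to $0$ at infinity, then its modulus is bounded by the supremum of its modulus on the boundary plane.

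\section{Proof of Theorem 1}

Write $s_{+}=\max(s,0)$ and let $V$ be the potential (\ref{eq:V}) of the density
$$\rho(X,Y)=\frac{1}{\pi ab}\left(1-\frac{X^{2}}{a^{2}}-\frac{Y^{2}}{b^{2}}\right)_{+}^{1/2}.$$
Let $P$ be the polynomial
$$P=c-\lambda X^{2}-\mu Y^{2}+\nu Z^{2},$$
which is harmonic because $\lambda+\mu=\nu$. Our solution is
\begin{equation}\label{eq:sol}
\tphi=P-V,\qquad \phi={\rm sign}(Z)\,(P-V).
\end{equation}
Set $\ell=X\cos\theta+Y\sin\theta$, and note that $Q=a^{2}\cos^{2}\theta+b^{2}\sin^{2}\theta>0$.

\begin{lem}
For every $x\in\bR^{2}$,
\begin{equation}\label{eq:plane}
V(x,0)=\frac14\int_{0}^{2\pi}Q^{-3/2}\,(Q-\ell^{2})_{+}\,d\theta .
\end{equation}
In particular $V=P$ on $W_{0}$.
\end{lem}

Put $e=(-\sin\theta,\cos\theta)$ and use polar coordinates $y=te$ in the second integral of (\ref{eq:V}). The Jacobian cancels the denominator. Letting $t$ take both signs covers the plane twice, so
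$$V(x,0)=\frac12\int_{0}^{2\pi}\int_{-\infty}^{\infty}\rho(x+te)\,dt\,d\theta .$$
The linear map $T(X,Y)=(X/a,Y/b)$ takes $W_{0}$ to the unit disc. It takes the line $x+\bR e$ to the line
$$\{(\xi,\eta): a\xi\cos\theta+b\eta\sin\theta=\ell\},$$
at distance $d=|\ell|/\sqrt{Q}$ from the origin, and it multiplies lengths along the line by $|Te|=\sqrt{Q}/(ab)$. The integral of $(1-\xi^{2}-\eta^{2})_{+}^{1/2}$ along the image line is the area of a half-disc of radius $(1-d^{2})_{+}^{1/2}$. Hence
$$\int_{-\infty}^{\infty}\rho(x+te)\,dt=\frac{1}{\pi ab}\cdot\frac{ab}{\sqrt{Q}}\cdot\frac{\pi}{2}\,(1-d^{2})_{+}=\frac12\,Q^{-3/2}(Q-\ell^{2})_{+},$$
which proves (\ref{eq:plane}).

If $x\in W_{0}$ the image line passes through the point $Tx$ of the unit disc, so $d<1$ for all $\theta$ and the subscript $+$ can be dropped. On expanding $\ell^{2}$, the term in $XY$ is odd in $\theta$ and integrates to zero. What remains is $c-\lambda X^{2}-\mu Y^{2}$. This proves the lemma.

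\medskip

By Lemma 1 the continuous function $\tphi$ vanishes on $W_{0}$. So $\phi$ is continuous on $\bR^{3}\setminus\overline{W_{\infty}}$, odd in $Z$, and harmonic where $Z\neq0$. By the reflection principle it is harmonic throughout $\bR^{3}\setminus\overline{W_{\infty}}$. Near a point of $W_{\infty}$ the function $\tphi$ is smooth, so $\phi^{\pm}=\pm\tphi$ and $\phi_{Z}^{\pm}=\pm\tphi_{Z}$ there. This gives (\ref{eq:match}).

\begin{lem}
The gradient of $V$ is bounded on $\{Z\neq0\}$.
\end{lem}

The derivative $V_{Z}$ is bounded by (\ref{eq:VZ}). For the other two derivatives, observe that $(Q-\ell^{2})_{+}$ is a Lipschitz function of $\ell$, with constant $2\sqrt{Q}$. By (\ref{eq:plane}), for each $h\in\bR^{2}$ the inequality
$$|V(x+h,Z)-V(x,Z)|\leq C|h|,\qquad C=\frac12\int_{0}^{2\pi}\frac{d\theta}{Q},$$
therefore holds when $Z=0$. The difference on the left is continuous, harmonic for $Z\neq0$, and tends to $0$ at infinity. By the maximum principle the inequality holds for all $Z$. Thus $|V_{X}|,|V_{Y}|\leq C$, proving the lemma.

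\medskip

As $P$ is a polynomial, Lemma 2 bounds $\nabla\phi$ near $\Gamma$ at points with $Z\neq0$, and so by continuity at points of $W_{0}$ too. This is item 1 of the theorem. Item 2 is the statement that $V=O(R^{-1})$. The proof of Theorem 1 is complete.

\section{Further discussion and results}

\subsection{Comparison with the twistor formula}

Let $u=Z+i\ell$. The solution in \cite{kn:D} is
\begin{equation}\label{eq:tw}
\frac{1}{2\pi}\int_{0}^{2\pi}Q^{-3/2}(Q+u^{2})\tan^{-1}(u/\sqrt{Q})\,d\theta+\kappa_{\epsilon}Z,
\end{equation}
with the principal branch of $\tan^{-1}$. The constant $\kappa_{\epsilon}$ is determined by requiring the $Z$-derivative to vanish on $W_{\infty}$, and it is evaluated there only for $\epsilon=0$. Yan \cite{kn:Y} has already identified this solution with his own, so we claim no priority for the value found below.

\begin{prop}
For $Z>0$ the function $\phi$ of (\ref{eq:sol}) is given by (\ref{eq:tw}), and $\kappa_{\epsilon}=(1-\epsilon^{2})^{-1/2}$.
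\end{prop}

On the half-plane ${\rm Re}\,\zeta>0$ consider the holomorphic function
$$G(\zeta)=(1+\zeta^{2})\left(\frac{\pi}{2}-\tan^{-1}\zeta\right)-\zeta .$$
It extends continuously to the imaginary axis, since the factor $1+\zeta^{2}$ removes the logarithmic singularities at $\pm i$. It is bounded, since $\pi/2-\tan^{-1}\zeta=\zeta^{-1}+O(|\zeta|^{-3})$ at infinity. The boundary value of ${\rm Re}\,\tan^{-1}$ at $it$ is $0$ for $|t|<1$ and $\pi/2$ for $|t|>1$, so ${\rm Re}\,G(it)=\frac{\pi}{2}(1-t^{2})_{+}$. Define
$$U=\frac{1}{2\pi}\int_{0}^{2\pi}Q^{-1/2}\,G(u/\sqrt{Q})\,d\theta .$$
This is real, because $\theta\mapsto\theta+\pi$ conjugates $u$. It is harmonic for $Z>0$, because $u$ is linear and $\nabla u\cdot\nabla u=0$. It is bounded and continuous for $Z\geq0$, and its boundary values are (\ref{eq:plane}). By reflection and Liouville's theorem, $U=V$ for $Z\geq0$.

Terms odd in $\ell$ integrate to zero, so $P=\frac14\int_{0}^{2\pi}Q^{-3/2}(Q+u^{2})\,d\theta$. Subtracting $U$ gives (\ref{eq:tw}), with last term
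$$\frac{1}{2\pi}\int_{0}^{2\pi}\frac{u}{Q}\,d\theta=\frac{Z}{\sqrt{1-\epsilon^{2}}}.$$
Finally $\tphi$ is even in $Z$ and smooth near $W_{\infty}$, so $\phi_{Z}^{+}=0$ there. This is the condition which determines $\kappa_{\epsilon}$.

\subsection{Behaviour near the branch set}

For $Z>0$ the kernel in (\ref{eq:VZ}) is $2\pi$ times the Poisson kernel, so $V_{Z}\rightarrow-2\pi\rho$ as $Z\downarrow0$. Therefore
\begin{equation}\label{eq:edge}
\phi_{Z}=\frac{2}{ab}\sqrt{1-X^{2}/a^{2}-Y^{2}/b^{2}}\qquad\mbox{on } W_{0}.
\end{equation}
Let $t$ be a coordinate along $\Gamma$ and $z$ a complex normal coordinate. By \cite{kn:D2} (see also \cite[Section 2.2]{kn:LMZ}), a multivalued harmonic function which is locally in $W^{1,2}$ has an expansion
$${\rm Re}\left(A(t)z^{1/2}+B(t)z^{3/2}\right)+E.$$
Here $A$ and $B$ are smooth, and $|E|+|z||\nabla E|=O(|z|^{2+\alpha})$ for some $\alpha>0$. For our solution the gradient bound forces $A=0$. By (\ref{eq:edge}), $|\nabla\phi|$ is at least a positive multiple of $|z|^{1/2}$ along each inward normal in $W_{0}$, so $B$ has no zeros. We recover the nondegeneracy established in \cite{kn:Y}.

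\subsection{Higher dimensions}

The cancellation of the Jacobian in Lemma 1 occurs in every dimension, and it gives a short proof that Yan's ellipsoids are branch sets. Take $m\geq2$ and positive numbers $h_{1},\dots,h_{m}$, and put $\|x\|^{2}=\sum x_{j}^{2}/h_{j}^{2}$ on $\bR^{m}$.

\begin{prop}
There is a multivalued harmonic function on $\bR^{m+1}$, branched along $\{\|x\|=1,\ Z=0\}$ and with locally bounded gradient, such that
$$\tphi=c-\sum\lambda_{j}x_{j}^{2}+\Big(\sum\lambda_{j}\Big)Z^{2}+O(R^{1-m})$$
for some positive constants $c,\lambda_{1},\dots,\lambda_{m}$.
\end{prop}

Define
$$V(x,Z)=\int_{\bR^{m}}\frac{(1-\|y\|^{2})_{+}^{1/2}}{(|x-y|^{2}+Z^{2})^{(m-1)/2}}\,dy .$$
As in Section 2, this is continuous, even in $Z$, harmonic off the support of the density and $O(R^{1-m})$, and $V_{Z}$ is bounded. Polar coordinates about $x$ and the area of a half-disc give
$$V(x,0)=\frac{\pi}{4}\int_{S^{m-1}}\left(1-d_{e}(x)^{2}\right)_{+}\frac{de}{\|e\|},\qquad d_{e}(x)=\min_{t\in\bR}\|x+te\| .$$
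Each $d_{e}$ is a seminorm bounded by $\|\cdot\|$, so $V(\cdot,0)$ is Lipschitz. Moreover $d_{e}^{2}$ is a quadratic form, positive off the line $\bR e$. Hence on $\{\|x\|<1\}$ the function $V(\cdot,0)$ is a positive constant minus a positive definite quadratic form. The form is diagonal, by symmetry in each coordinate, so $V(x,0)=c-\sum\lambda_{j}x_{j}^{2}$ there. Let $P$ be this polynomial plus $(\sum\lambda_{j})Z^{2}$, and define $\phi$ by (\ref{eq:sol}). The reflection and maximum principles now finish the proof exactly as in Section 3.

\begin{thebibliography}{99}

\bibitem{kn:ABR} S. Axler, P. Bourdon and W. Ramey, {\it Harmonic function theory}, 2nd ed., Springer, 2001.

\bibitem{kn:B} J. R. Barber, {\it Contact mechanics}, Springer, 2018.

\bibitem{kn:BC} J. R. Barber and M. Ciavarella, {\it JKR solution for an anisotropic half space}, arXiv:1312.2779.

\bibitem{kn:D2} S. Donaldson, {\it Deformations of multivalued harmonic functions}, Quart. J. Math. 72 (2021).

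\bibitem{kn:D} S. Donaldson, {\it Twistor construction of some multivalued harmonic functions on $\bR^{3}$}, arXiv preprint, April 2025.

\bibitem{kn:EY} S. Eberle and H. Yu, {\it Compact contact sets of sub-quadratic solutions to the thin obstacle problem}, Adv. Math. 444 (2024), 109635.

\bibitem{kn:He} S. He, {\it The branched deformations of the special Lagrangian submanifolds}, Geom. Funct. Anal. 33 (2023).

\bibitem{kn:Hz} H. Hertz, {\it \"Uber die Ber\"uhrung fester elastischer K\"orper}, J. reine angew. Math. 92 (1882), 156--171.

\bibitem{kn:LMZ} Y. Li, P. Mashayekhi and Y. Zhang, {\it Characterisation of some multivalued harmonic functions on $\bR^{n}$}, arXiv:2608.15722.

\bibitem{kn:T} C. H. Taubes, {\it $PSL(2;{\bf C})$ connections on 3-manifolds with $L^{2}$ bounds on curvature}, Cambridge J. Math. 1 (2013).

\bibitem{kn:Y} D. Yan, {\it A construction of non-degenerate ${\bf Z}_{2}$-harmonic functions on $\bR^{n}$}, arXiv:2503.19286.

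\bibitem{kn:Y2} D. Yan, {\it On nondegenerate ${\bf Z}_{2}$-harmonic $1$-forms with shrinking branching sets}, arXiv:2510.07678.

\bibitem{kn:Z} Y. Zhou, {\it Constructions and rigidity of nondegenerate ${\bf Z}_{2}$ harmonic functions with quadric branching sets}, arXiv:2608.14040.

\end{thebibliography}

\end{document}
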